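\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}
\def\B{\mathbb B}\def\C{\mathbb C}\def\R{\mathbb R}\def\Q{\mathbb Q}\def\Z{\mathbb Z}
\def\cO{\mathcal O}\def\cV{\mathcal V}\def\cP{\mathcal P}
\def\vol{\operatorname{vol}}\def\tr{\operatorname{tr}}
\def\PU{\operatorname{PU}}\def\SU{\operatorname{SU}}\def\SL{\operatorname{SL}}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\X}{\overline X}

\title{The ample slope of complex hyperbolic manifolds with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

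\begin{document}

\begin{abstract}
Let $\X$ be the toroidal compactification, with boundary $D$, of a complex hyperbolic manifold of dimension $n\ge2$. Bakker and Tsimerman showed that $K_{\X}+(1-\lambda)D$ is ample for $0<\lambda<\frac{n+1}{2\pi}$ if $\X$ has no orbifold points. We raise the bound to $\frac{7(n+1)}{40}$ and remove the hypothesis. In particular $K_{\X}$ is always ample for $n\geq5$, which is false for $n=4$. By an independent argument we find the optimal bound, in every dimension, for arithmetic manifolds defined over all but finitely many imaginary quadratic fields: it is $\frac{n+1}4$ if there are no orbifold points, and $\frac{n+1}5$ in general.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, a complex hyperbolic manifold is a non-compact quotient $X=\B/\Gamma$ of the ball of dimension $n\ge2$ by a torsion-free lattice. It has a projective toroidal compactification $\X$ \cite{AMRT,Mok}, whose boundary $D$ may contain orbifold points. The divisor $K_{\X}+(1-\lambda)D$ is ample exactly when $\lambda$ lies in an interval $(0,\lambda(X))$, and we call $\lambda(X)$ the \emph{ample slope}. Bakker and Tsimerman \cite{BT} asked for its value, and proved that $\lambda(X)\ge\frac{n+1}{2\pi}$ when there are no orbifold points. Our first result improves the constant and needs no such assumption.

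\begin{introthm}\label{general}
For every complex hyperbolic manifold $X$, the divisor $K_{\X}+(1-\lambda)D$ is ample for $0<\lambda<\frac{7(n+1)}{40}$.
\end{introthm}

\begin{introcor}\label{five}
The $\Q$-Cartier divisor $K_{\X}$ is ample whenever $n\ge5$. In dimension $4$ it need not be.
\end{introcor}

Note that $\frac7{40}>\frac16>\frac1{2\pi}$. In dimension one the thrice-punctured sphere has slope $\frac{n+1}6$, so the analogue of Theorem \ref{general} fails there. Accordingly, the proof uses more than the disjointness of horoballs on which \cite{BT} rests. The additional input is an inequality for triples of cusps (Lemma \ref{three}).

For most arithmetic manifolds we can give the best possible constant. Such a manifold is defined over an imaginary quadratic field, and we write $-\Delta$ for the discriminant of that field.

\begin{introthm}\label{optimal}
Let $X$ be an arithmetic complex hyperbolic manifold with $\Delta>\pi^{10}$.
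\begin{enumerate}
\item If $\X$ has no orbifold points, then $K_{\X}+(1-\lambda)D$ is ample for $0<\lambda<\frac{n+1}4$.
\item In any case it is ample for $0<\lambda<\frac{n+1}5$.
\end{enumerate}
Both ranges are optimal for every $n\ge2$ and every such field.
\end{introthm}

The lattice need not be a congruence subgroup, and the excluded fields do not depend on $n$. Part (1) was known for $n=2,3$, for all lattices with unipotent cusps, through Mori theory. The case $n=2$ is due to Di Cerbo--Stover \cite{DS}, and the case $n=3$ to Di Cerbo--Di Cerbo \cite{DD}. For neat lattices and $n\ge4$, Memariansorkhabi--Yeung \cite{MY} proved $\lambda(X)>1$. They also constructed the curves showing that (1) cannot be improved.

Theorem \ref{optimal} comes from a description of the curves of small slope. A \emph{modular curve} in an arithmetic $\X$ is the closure of the image of a complex geodesic joining two cusps.

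\begin{introthm}\label{gap}
Let $X$ be any arithmetic complex hyperbolic manifold. Apart from finitely many modular curves, every irreducible curve $C\subset\X$ not contained in $D$ satisfies
\[\vol(C)\ge\Delta^{1/10}\,(D.C).\]
Hence if $\lambda(X)<\frac{n+1}{4\pi}\Delta^{1/10}$, then $\lambda(X)$ is rational and equals $(K_{\X}+D).C/D.C$ for a modular curve $C$.
\end{introthm}

For comparison, the corresponding ray of the nef cone of the perfect cone compactification of $\mathcal A_g$ is also cut out by a modular curve \cite{SB}. One would like to have Theorem \ref{optimal} for all lattices. We do not prove this: for non-arithmetic lattices and for small $\Delta$, a gap remains between Theorem \ref{general} and the examples.

\subsection*{Outline}
Section \ref{background} fixes notation. Section \ref{bound} proves the volume inequality behind Theorem \ref{general}. Section \ref{arith}, which is independent of it, proves Theorem \ref{gap}. In Section \ref{ample} we deduce the remaining statements and give the examples.

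\section{Background}\label{background}

Let $V$ be a complex vector space with a hermitian form of signature $(n,1)$, linear in the first variable. The ball $\B$ is the set of negative lines. We give it the metric of holomorphic sectional curvature $-1$, with K\"ahler form $\omega$, and we put $dd^c=2i\partial\bar\partial$. For a null vector $v\ne0$ let
\[N_v=i\ip{\cdot}{v}v,\qquad T_v=1+N_v,\qquad u_v(Z)=\frac{-\ip ZZ}{2|\ip Zv|^2}.\]
These do not depend on the phase of $v$, and in sums over null vectors we identify those which differ by a phase.

\emph{Siegel coordinates at $v$} are coordinates on $V=\C\times\C^{n-1}\times\C$ with $v=(1,0,0)$ and
\[\ip{(z,\zeta,s)}{(z',\zeta',s')}=i(z\bar s'-s\bar z')+2(\zeta,\zeta').\]
At $Z=(z,\zeta,1)$ we have $u_v=\Im z-|\zeta|^2$ and $\omega=-dd^c\log u_v$, and $T_v$ is the vertical translation $z\mapsto z+1$.

Up to phase, a null vector not proportional to $v$ is $w=d_w(x_w+i|\zeta_w|^2,\zeta_w,1)$, with $x_w\in\R$ and $d_w=|\ip vw|$. Define a holomorphic function $\tau_w$ by $\ip Zw=id_w\tau_w$. Then
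\begin{equation}\label{tau}
\Im\tau_w=u_v+|\zeta-\zeta_w|^2,\qquad u_w=\frac{u_v}{d_w^2|\tau_w|^2},\qquad \tau_{T_vw}=\tau_w-1.
\end{equation}
The plane $P$ spanned by $v$ and $w$ cuts out the complex geodesic $\B_P=\{\zeta=\zeta_w\}$. The orthogonal projection $\Pi_P$ onto $P$ satisfies
\begin{equation}\label{proj}
d_w^2\,\Pi_P=-(N_vN_w+N_wN_v).
\end{equation}
Let $Q_P(x)\ge0$ be the squared norm of $x-\Pi_Px$. If $r$ is the distance from $Z$ to $\B_P$, then
\begin{equation}\label{delta}
\delta_P(Z):=\frac{Q_P(Z)}{-\ip ZZ}=\sinh^2\frac r2=\frac{|\zeta-\zeta_w|^2}{u_v}.
\end{equation}
Thus $u_v(1+\delta_P)=\Im\tau_w$, and \eqref{tau} gives
\begin{equation}\label{pair}
u_vu_w(1+\delta_P)^2\le d_w^{-2}.
\end{equation}

Now let $\Gamma\subset\PU(n,1)$ be a torsion-free non-uniform lattice. A \emph{cusp vector} is a null vector $v$ such that $T_v$ generates the group of vertical translations in $\Gamma$ fixing $[v]$. For cusp vectors $v,w$ with $[v]\neq[w]$, the product $T_vT_w$ is the identity on $P^\perp$, and on $P$ it has determinant $1$ and trace $2-d_w^2$. As it is not elliptic, we get the following form of Shimizu's lemma (cf.\ \cite{Par}):
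\begin{equation}\label{shimizu}
|\ip vw|\ge2.
\end{equation}

Near the cusp $[v]$, the variety $\X$ is the quotient by $\Lambda_v=\Gamma_v/\langle T_v\rangle$ of a chart with coordinates $\zeta$ and $q=e^{2\pi iz}$, where $\Gamma_v$ is the stabilizer. The group $\Lambda_v$ acts freely off $\{q=0\}$ and faithfully on it, so the quotient map is \'etale in codimension one. Hence $K_{\X}$ and $D$ are $\Q$-Cartier, and $D$ pulls back to $\{q=0\}$. Having no orbifold points means that every $\Lambda_v$ is torsion-free; this holds if $\Gamma$ is neat.

Put $L=K_{\X}+D$. We use the following standard facts \cite{Mum,Mok,BT}, which descend to $\X$ from a neat normal subgroup of finite index. The divisor $L$ is the pullback of an ample $\Q$-divisor on the Baily--Borel compactification, over which $-D$ is relatively ample. For an irreducible curve $C\not\subset D$,
\begin{equation}\label{degree}
L.C=\frac{n+1}{4\pi}\vol(C),\qquad\text{where }\vol(C)=\int_{C\cap X}\omega.
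\end{equation}
So $L-\lambda D$ is ample for small $\lambda>0$. Since ample plus nef is ample, it is ample exactly for $0<\lambda<\lambda(X)$, where
\begin{equation}\label{slope}
\lambda(X)=\inf\Big\{\frac{L.C}{D.C}\ :\ C\text{ irreducible},\ D.C>0\Big\}.
\end{equation}

In comparing $\vol(C)$ with $D.C$ we may replace $C$ by a smooth finite cover. We always choose one which lifts to the charts $(\zeta,q)$ near each point over $D$. Then $D.C$ is the sum of the vanishing orders of $q$ at these points.

\section{A boundary multiplicity inequality}\label{bound}

In this section $X$ is arbitrary. We prove the following inequality, which appears in \cite{BT} with the constant $2$.

\begin{prop}\label{volume}
Every irreducible curve $C\not\subset D$ satisfies $\vol(C)\ge\frac{7\pi}{10}(D.C)$.
\end{prop}

Fix a cusp vector $v$ and Siegel coordinates at $v$. Write $u=u_v$, and set
\[h=0.4495,\qquad \alpha=\tfrac12-h=0.0505.\]
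We first show that two cusps which are both close to $v$ cannot lie over nearby values of $\zeta$.

\begin{lemma}\label{three}
Let $w_1,w_2$ be cusp vectors whose cusps differ from $[v]$ and are not equivalent under $\langle T_v\rangle$. Then
\[|\zeta_{w_1}-\zeta_{w_2}|^2\ge2\Big(\frac1{d_{w_1}}+\frac1{d_{w_2}}-2h\Big).\]
\end{lemma}

\begin{proof}
Suppose not. Write $m_j=d_{w_j}^2=4+x_j$, with $0\le x_1\le x_2$, and put
\[M=m_1m_2,\quad I=M|\zeta_{w_1}-\zeta_{w_2}|^2,\quad y=x_1+\tfrac14x_1x_2,\quad \mu=y+x_2=\tfrac14M-4.\]
Using $d_{w_j}\le2+x_j/4$, our assumption gives
\[I<2(d_{w_1}m_2+d_{w_2}m_1-0.899M)\le3.232-1.192(x_1+x_2)-0.798x_1x_2.\]
In particular
\begin{equation}\label{Ibound}
I<3.232-2.384y,\qquad I+\mu<3.232,\qquad m_2<8.
\end{equation}

Let $\xi=\Re\tau_{w_1}(w_2)$. After translating $w_2$ by a power of $T_v$ we have $J:=M|\xi|\le M/2$. By \eqref{tau} and \eqref{shimizu},
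\[m_3:=|\ip{w_1}{w_2}|^2=(J^2+I^2)/M\ge4.\]
A direct computation gives $\ip{N_vN_{w_1}w_2}{w_2}=I-iM\xi$, and reversing the two factors conjugates this number. Hence one of $g=T_vT_{w_1}$ and $g=T_{w_1}T_v$ satisfies
\[\ip{gw_2}{w_2}=I+iR,\qquad R=m_2+m_3-J.\]
Let $P$ be the span of $v$ and $w_1$. Then $g+g^{-1}=2-m_1\Pi_P$, so $m_1\ip{\Pi_Pw_2}{w_2}=-2I$ and $g^2=(2-m_1)g+(m_1-1)-m_1\Pi_P$. Therefore
\[\ip{g^2w_2}{w_2}=-x_1I-i(2+x_1)R.\]

We claim that $g^2$ does not fix $[w_2]$. If $m_1>4$, then $g^2$ is loxodromic and fixes no cusp. If $m_1=4$, then $-g|_P$ is a nontrivial unipotent and $g^2$ is a vertical translation. Were it to fix $[w_2]$, we would have $w_2\in P$ and $g^2=T_{w_2}^j$ for an integer $j$. Then
\[|j|m_2=|\ip{g^2v}v|=2|\ip{gv}v|=8,\]
so $j=\pm2$, because $4\le m_2<8$. Now $gT_{w_2}^{-j/2}$ is $-1$ on $P$ and $1$ on $P^\perp\ne0$. It has order two in $\Gamma$, which is impossible. This proves the claim.

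We may thus apply \eqref{shimizu} to the pairs $(gw_2,w_2)$ and $(g^2w_2,w_2)$:
\begin{equation}\label{two}
I^2+R^2\ge4,\qquad x_1^2I^2+(2+x_1)^2R^2\ge4.
\end{equation}
Write $R=S-y$, where $S=\big((M/2-J)^2+I^2\big)/M\ge0$. We have $J_0\le J\le M/2$ for $J_0=\sqrt{4M-I^2}>7$, so
\[S\le8+\mu-J_0=\frac{\mu^2+I^2}{8+\mu+J_0}<\frac{3.232^2}{15}<0.7.\]
By \eqref{Ibound}, $x_1I\le y(3.232-2.384y)<1.1$. The second inequality in \eqref{two} now gives $(2+y)|R|>1.6$.

If $R\ge0$, then $(2+y)R\le(2+y)(0.7-y)\le1.4$, which is too small. So $-y\le R<0$ and $y(2+y)>1.6$. Together with \eqref{Ibound} this gives $0.6<y<1.36$. Finally,
\[I^2+R^2\le(3.232-2.384y)^2+y^2.\]
The right side is convex in $y$ and is less than $3.7$ at $y=0.6$ and at $y=1.36$. This contradicts \eqref{two}.
\end{proof}

For a cusp vector $w$ with $[w]\ne[v]$ put
\[\rho_w=|\zeta-\zeta_w|,\qquad \xi_w=\Re\tau_w,\qquad a_w=d_w^{-1}-h-\rho_w^2\le\alpha-\rho_w^2.\]
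Since $\rho_w^2+\rho_{w'}^2\ge\frac12|\zeta_w-\zeta_{w'}|^2$, the lemma shows that
\begin{equation}\label{sum}
a_w+a_{w'}\le0\quad\text{unless $[w],[w']$ are equivalent under $\langle T_v\rangle$.}
\end{equation}
Define
\[E=\sum_{w\bmod\langle T_v\rangle}\max(a_w,0)\,e^{2\pi i\xi_w}.\]
By \eqref{shimizu}, a bounded subset of $V$ contains finitely many cusp vectors up to phase, so the sum is locally finite. By \eqref{sum}, at most one term is nonzero at any point. Thus $E$ is locally Lipschitz and $|E|\le\alpha$.

\begin{lemma}\label{ford}
If $u_w\ge u$ at a point, for a cusp vector $w$ with $[w]\ne[v]$, then $u\le h+\Re E$ there.
\end{lemma}

\begin{proof}
By \eqref{tau} we have $|\tau_w|\le1/d_w$. Hence
\[u+\rho_w^2\le\sqrt{d_w^{-2}-\xi_w^2}\le d_w^{-1}-\xi_w^2,\]
that is, $u\le h+a_w-\xi_w^2$. If $a_w>0$, then $\Re E=a_w\cos2\pi\xi_w\ge a_w-\xi_w^2$, because $2\pi^2\alpha<1$. If $a_w\le0$, then $\Re E\ge-|E|\ge a_w$ by \eqref{sum}.
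\end{proof}

\begin{proof}[Proof of Proposition \ref{volume}]
We add an exact form to $\omega$ in such a way that the sum stays nonnegative on $C$. Write
\[\eta=2i\partial u=\theta+i\,du,\]
so that $\omega=d(\theta/u)$. Let $\kappa=2.2^2$, $u_0=0.405$ and $u_1=0.51$, and define
\[b(u)=\min\big(1,e^{-2\pi(u-u_1)}\big),\qquad
A(u)=4.4-\kappa h-0.135\int_{u_0}^{\max(u,u_0)}b(s)^2\,ds.\]
The function $A$ decreases from $2.22442$ to
\[A_\infty=2.22442-0.135\Big(0.105+\frac1{4\pi}\Big)>2.1995>\frac{7\pi}{10}.\]
Put $F=A-\kappa b\Re E$ and $\Omega_v=\{F>1/u\}$. Let
\[\gamma_v=\Re(\Psi\eta),\qquad
\Psi=\begin{cases}F&u\le u_1,\\ A-\kappa bE&u>u_1.\end{cases}\]

\smallskip
\emph{Step 1: the sets $\Omega_v$.} We have $F\le2.22442+\kappa\alpha=2.46884<1/u_0$. For $u\ge u_1$ we have
\[F\ge A_\infty+\frac{0.135}{4\pi}b^2-\kappa\alpha b>1.965>1/u_1.\]
So $\{u\ge u_1\}\subset\Omega_v\subset\{u>u_0\}$.

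Suppose $u_w\ge u$ for some other cusp. By Lemma \ref{ford}, $u\le\frac12$, so $b=1$ and
\[F\le4.4-\kappa(h+\Re E)\le4.4-\kappa u\le1/u.\]
Hence $u_v$ is strictly larger than all other $u_w$ on $\Omega_v$, and the sets $\Omega_v$ are pairwise disjoint.

\smallskip
\emph{Step 2: $d\gamma_v\ge0$ almost everywhere along a holomorphic curve in $\Omega_v$.} Let $t$ be a local coordinate on the curve, with Lebesgue measure $d\ell$. Write $\eta=p\,dt$ and $\zeta'=d\zeta/dt$. Then $d\eta=4|\zeta'|^2d\ell$ and $2ip\,u_{\bar t}=-|p|^2$, and
\[d\gamma_v=\big(4F|\zeta'|^2+\Re(2ip\,\Psi_{\bar t})\big)\,d\ell.\]
Almost everywhere on $\{E=0\}$ the coefficient is $4F|\zeta'|^2-A'|p|^2\ge0$.

Elsewhere $E=a_we^{2\pi i\xi_w}$ with $0<a_w\le\alpha$. Put $\sigma=(\rho_w^2)_{\bar t}$, so that $|\sigma|\le\rho_w|\zeta'|$ and $(a_w)_{\bar t}=-\sigma$. Since $\tau_w$ is holomorphic, $(\xi_w)_{\bar t}=-i(u_{\bar t}+\sigma)$. For $u>u_1$ this gives
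\[(bE)_{\bar t}=-b\,(1-2\pi a_w)\,e^{2\pi i\xi_w}\sigma.\]
For $u\le u_1$ we use instead
\[(\Re E)_{\bar t}=2\pi ia_w\sin(2\pi\xi_w)\,u_{\bar t}-\big(\cos2\pi\xi_w-2\pi ia_w\sin2\pi\xi_w\big)\sigma,\]
whose first term contributes nothing to $\Re(2ip\,\Psi_{\bar t})$. In both formulas the coefficient of $\sigma$ has modulus at most $b$. Therefore
\[d\gamma_v\ge\big(4F|\zeta'|^2+0.135\,b^2|p|^2-2\kappa b\rho_w|p||\zeta'|\big)\,d\ell.\]
This is nonnegative, because
\[4\cdot0.135\,F\ge0.54(2.1995-\kappa a_w)\ge\kappa^2(\alpha-a_w)\ge\kappa^2\rho_w^2.\]
For the middle inequality note that $0.54\cdot2.1995>1.187>\kappa^2\alpha$ and $0.54<\kappa$.

\smallskip
\emph{Step 3: Stokes' theorem.} The form
\[\beta_v=\max(F-1/u,0)\,\theta+\kappa b\Im E\;d\max(u,u_1)\]
equals $\gamma_v-\theta/u$ on $\Omega_v$ and vanishes elsewhere. It does not depend on the choice of Siegel coordinates at $v$, so the locally finite sum $\beta=\sum_v\beta_v$ descends to $X$. Locally $\beta$ is a sum of terms $f_1\,df_2$ with $f_1,f_2$ Lipschitz. So on $C$ its distributional derivative is the one computed almost everywhere. By Steps 1 and 2, $\omega+d\beta\ge0$ on the part of $C$ over $X$.

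Consider a point of $C$ where $q$ vanishes to order $k$. There $\eta=\frac k{2\pi i}\frac{dt}t+O(1)\,dt$ and $u\to\infty$. So the integral of $\beta$ over a shrinking circle around the point tends to $kA_\infty$. It follows that
\[0\le\int_C(\omega+d\beta)=\vol(C)-A_\infty(D.C).\qedhere\]
\end{proof}

\section{Curves of small slope in arithmetic quotients}\label{arith}

In this section we prove Theorem \ref{gap}. We start from the singular metric described in \cite{BT}, in the spirit of Hwang--To \cite{HT}, but on horoballs so large that they overlap. We restore positivity on the overlaps by introducing logarithmic poles along modular curves.

Let $\Gamma$ be arithmetic. By the classification of non-uniform arithmetic lattices (see \cite{ES}), we can write $V=K^{n+1}\otimes_K\C$ with $K=\Q(\sqrt{-\Delta})$, in such a way that a positive multiple of the form is defined over $K$ and $\Gamma$ is commensurable with the image of $\SU(\cO_K)$. The cusps are the $K$-rational null lines. A plane $P$ spanned by two cusps is $K$-rational, and its stabilizer $\Gamma_P$ is a lattice acting on $\B_P$. So modular curves are algebraic.

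Let $H$ be the matrix group generated by the $T_v$ for all cusp vectors $v$, and let $\cO$ be its $\Z$-span. A power of each $T_v$ lies in $\SU(\cO_K)$, so $H$ is $K$-rational. Moreover $H\cap\SU(\cO_K)$ has finite index in $H$. Hence the ring $\cO$ is a finitely generated subgroup of $\operatorname{End}(K^{n+1})$. It is therefore discrete, and its elements have traces in $\cO_K$. It is stable under adjoints and under conjugation by $\Gamma$.

Let $\cV$ be the set of null vectors $v\neq0$ with $\R N_v\cap\cO=\Z N_v$. Its elements represent the cusps, and each cusp vector is $\sqrt j\,v$ with $v\in\cV$ and $j$ a positive integer. For $v,w\in\cV$ the number $|\ip vw|^2=-\tr(N_vN_w)$ is an integer. For a plane $P$ spanned by two cusps, let $d_P\ge1$ be the least nonzero value of $|\ip vw|$ with $v,w\in\cV\cap P$.

We will use arithmeticity mainly through the following fact: for every skew-adjoint $N\in\cO$,
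\begin{equation}\label{integral}
d_P^2\tr(\Pi_PN)\in i\sqrt\Delta\,\Z.
\end{equation}
Indeed, by \eqref{proj} the left side is $\bar a-a$, where $a=\tr(N_vN_wN)\in\cO_K$ and $v,w$ realize $d_P$. Note also that $\tr(\Pi_PN_x)=-iQ_P(x)$ for every null vector $x$.

Fix $c$ with $1<c<\Delta^{1/10}$ and $c^2\notin\Z$. Let $\cP$ be the set of planes with $d_P<c$, and put
\[U=\max_{v\in\cV}u_v,\qquad \epsilon_P=\frac c{d_P}-1,\qquad W_P=\{\max(1,cU)\,\delta_P\le\epsilon_P\}\quad(P\in\cP).\]
As $\cO$ is discrete, the horoballs $\{u_v\ge s\}$, $v\in\cV$, form a locally finite family for each $s>0$. The closed tubes $W_P$ are locally finite too: if $W_P$ meets a given compact set, then $d_P^2\Pi_P\in\cO$ is bounded. Each $\B_P$ meets one of the horospheres $\{u_v=1\}$, and their union has compact image in $X$. Thus $\cP$ consists of finitely many $\Gamma$-orbits.

\begin{lemma}\label{tubes}
Let $P\in\cP$.
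\begin{enumerate}
\item If $v\in\cV$ is not in $P$, then $cu_v<1$ on $W_P$.
\item If $P'\in\cP$ is different from $P$, then $W_P\cap W_{P'}=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $d=d_P$ and $Q=Q_P$.

(1) By \eqref{integral}, $Q(v)\ge\sqrt\Delta/d^2$. Take $Z\in W_P$ with $\ip ZZ=-1$, and let $\delta=\delta_P(Z)\le c/d-1$. The Cauchy--Schwarz inequality on $P^\perp$, and its reverse for negative vectors of $P$, give
\[|\ip Zv|\ge\sqrt{Q(v)}\,\big(\sqrt{1+\delta}-\sqrt\delta\big).\]
Hence
\[\frac1{u_v}\ge\frac{2Q(v)}{2+4\delta}\ge\frac{\sqrt\Delta}{d(2c-d)}\ge\frac{\sqrt\Delta}{c^2}>c.\]

(2) Suppose the tubes meet. By symmetry we may assume $e:=d_{P'}\le d$. Choose $v_1,v_2\in\cV\cap P'$ with $\ip{v_1}{v_2}=ie$. Up to scalars, the null vectors of $P'$ are the vectors $x=sv_1+tv_2$ with $s,t$ real, and
\begin{equation}\label{Nx}
N_x=s^2N_{v_1}+t^2N_{v_2}+\frac{st}e[N_{v_1},N_{v_2}].
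\end{equation}
By \eqref{integral} there are integers $A,B,k$ with
\[Q(x)=\frac{\sqrt\Delta}{d^2}\Big(As^2+Bt^2+\frac ke\,st\Big).\]
This binary form is positive semidefinite and nonzero.

\emph{Case 1: the form is definite.} Since $e^2\in\Z$, its determinant is at least $\Delta/(4d^4e^2)$. The function $\delta_P$ is proper on $\B_{P'}$. Let $Z$ be a point where it is minimal, with $\ip ZZ=-1$, and let $r$ be the distance from $Z$ to $\B_P$.

Let $Y\in P'$ be a unit vector orthogonal to $Z$. By minimality, the components of $Z$ and $Y$ in $P^\perp$ are orthogonal, hence so are $\Pi_PZ$ and $\Pi_PY$. As $\Pi_PZ$ is negative, $\Pi_PY$ has nonnegative norm, and so $Q(Y)\le1$. Expanding a null vector $x\in P'$ in the basis $Z,Y$ now gives
\[Q(x)\le\cosh^2(r/2)\,|\ip xZ|^2.\]
The binary form $|\ip xZ|^2$ in $(s,t)$ has determinant $e^2/4$. Comparing determinants, we obtain $\sqrt\Delta\le d^2e^2\cosh^2(r/2)$.

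On the other hand, put $f=\sqrt{de}$. Since the tubes meet, \eqref{delta} and the triangle inequality give
\[\cosh\frac r2\le\frac{c+\sqrt{(c-d)(c-e)}}f\le\frac{2c-f}f.\]
So $\sqrt\Delta\le f^2(2c-f)^2\le c^4$, a contradiction.

\emph{Case 2: $k^2=4e^2AB$.} Then $k$ is even, and
\[Q(x)=\frac{\sqrt\Delta}{d^2}\big(\sqrt A\,s\pm\sqrt B\,t\big)^2=\frac{\sqrt\Delta}{d^2e^4}\,|\ip x{x_0}|^2,\qquad x_0=e\big(\sqrt B\,v_1\mp\sqrt A\,v_2\big).\]
The vector $x_0$ lies in $P\cap P'$, and $N_{x_0}\in\cO$ by \eqref{Nx}. So $x_0=\sqrt j\,v$ with $v\in\cV$ and $j\ge1$.

Take Siegel coordinates at $v$ with $\B_P=\{\zeta=0\}$ and $\B_{P'}=\{\zeta=\zeta_0\}$. Evaluating the last formula at $x=(i|\zeta_0|^2,\zeta_0,1)$ gives $2|\zeta_0|^2\ge\sqrt\Delta/(d^2e^4)$. At a common point of the tubes, both $|\zeta|^2=u_v\delta_P$ and $|\zeta-\zeta_0|^2=u_v\delta_{P'}$ are at most $1/e-1/c$. Hence $|\zeta_0|^2\le4(1/e-1/c)$, and
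\[\sqrt\Delta\le\frac{8d^2e^3(c-e)}c\le8c\cdot\frac{27c^4}{256}<c^5.\]
This is again a contradiction.
\end{proof}

Let $\chi(x)=\log x-x+1$. Note that $\chi\le0$ and $\chi(1)=\chi'(1)=0$.

\begin{prop}\label{psh}
There is a $\Gamma$-invariant continuous function $\varphi:\B\to[-\infty,0]$, equal to $-\infty$ exactly on $\bigcup_{P\in\cP}\B_P$, such that
\[\omega+dd^c\varphi\ge0\qquad\text{and}\qquad\varphi\le\chi(\max(1,cU)).\]
\end{prop}

\begin{proof}
For $P\in\cP$ write $\epsilon=\epsilon_P$, and for $\delta>0$ set
\[\Theta(x,\delta)=\chi(x)+\epsilon\,\chi\big(\min(1,x\delta/\epsilon)\big),\qquad x_*(\delta)=\max\Big(1,\frac{1+\epsilon}{1+\delta}\Big).\]
The derivative $x\,\partial_x\Theta=1-x+\max(\epsilon-x\delta,0)$ vanishes at $x=x_*$. Hence
\[\Phi_P(x,\delta)=\Theta\big(\max(x,x_*(\delta)),\delta\big)\qquad(x\ge0)\]
is locally of class $C^{1,1}$. We have $\Phi_P\le\chi(\max(1,x))$, with equality when $\max(1,x)\delta\ge\epsilon$. When $\max(1,x)\delta\le\epsilon$ we have, up to additive constants,
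\begin{equation}\label{pieces}
\Phi_P=\begin{cases}\log x+\epsilon\log(x\delta)-x(1+\delta)&x\ge x_*,\\ \epsilon\log\delta-(1+\epsilon)\log(1+\delta)&x\le x_*.\end{cases}
\end{equation}

Define $\varphi=\Phi_P(cU,\delta_P)$ on $W_P$, with the value $-\infty$ on $\B_P$. Outside the tubes put $\varphi=\chi(\max(1,cU))$. By Lemma \ref{tubes}(2) this is well defined, and the first formula holds on a neighborhood of $W_P$.

We check that $\varphi$ is locally $C^{1,1}$ away from the geodesics $\B_P$. Suppose that $U\ge1/c$ at some point, and that two cusps attain the maximum there. Let $P$ be their span. By \eqref{pair}, $cU(1+\delta_P)\le c/d_P$. As $d_P\ne c$, it follows that $P\in\cP$ and that the point lies in $W_P$. So outside the tubes $\varphi$ is locally $\chi(\max(1,cu_v))$ for a single $v$.

Near $W_P$, the cusps outside $P$ play no role, by Lemma \ref{tubes}(1). By \eqref{pair}, at each point at most one $v\in\cV\cap P$ has $cu_v>x_*(\delta_P)$. Thus
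\[\varphi=\Phi_P(0,\delta_P)+\sum_{v\in\cV\cap P}\big(\Phi_P(cu_v,\delta_P)-\Phi_P(0,\delta_P)\big).\]
This is a locally finite sum of functions which are locally $C^{1,1}$ off $\B_P$.

It now suffices to verify $\omega+dd^c\varphi\ge0$ for each of the four formulas that $\varphi$ can take. For $\varphi=0$ it is clear. In the other cases use Siegel coordinates at the cusp $v$ appearing in the formula, or at any cusp of $P$ for the second line of \eqref{pieces}. In a tube, arrange that $\B_P=\{\zeta=0\}$. Then $\omega+dd^c\varphi=dd^c(\varphi-\log u_v)$, and up to a constant $\varphi-\log u_v$ is one of
\[c|\zeta|^2-c\Im z,\qquad \epsilon\log|\zeta|^2-c\Im z,\qquad \epsilon\log|\zeta|^2-(1+\epsilon)\log\Im z.\]
All three are plurisubharmonic. The inequality extends across $\B_P$, where $\varphi$ tends to $-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Let $C\not\subset D$ be different from the finitely many modular curves defined by $\cP$. Then $\varphi$ is not identically $-\infty$ on $C$.

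Near a point $t=0$ of $C$ where $q$ vanishes to order $k$, let $v$ be the corresponding cusp vector. Then $U\ge u_v=-\frac k{2\pi}\log|t|+O(1)$. By Proposition \ref{psh},
\[\varphi-\log u_v\le\frac{ck}{2\pi}\log|t|+O(1).\]
The left side is subharmonic off $t=0$. It therefore extends subharmonically, and its $dd^c$ has mass at least $ck$ at $t=0$. The function $-\log u_v$ also extends subharmonically, with no mass at $t=0$.

So $\omega+dd^c\varphi$ is a positive measure on the compact curve $C$. Its total mass is $\vol(C)$, and its mass over $D$ is at least $c\,(D.C)$. Now let $c$ increase to $\Delta^{1/10}$; the set $\cP$ is eventually constant because $d_P^2\in\Z$. The last assertion of the theorem follows from \eqref{degree} and \eqref{slope}.
\end{proof}

\section{Ampleness and sharpness}\label{ample}

\begin{proof}[Proof of Theorem \ref{general}]
By Proposition \ref{volume}, \eqref{degree} and \eqref{slope}, we have $\lambda(X)\ge\frac{n+1}{4\pi}\cdot\frac{7\pi}{10}=\frac{7(n+1)}{40}$.
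\end{proof}

For Theorem \ref{optimal} it remains to treat the modular curves themselves. In dimension two, with unipotent cusps, thrice-punctured spheres were excluded in \cite{DS} by a different argument.

\begin{lemma}\label{modular}
Every modular curve $C$ satisfies $L.C\ge\frac{n+1}5(D.C)$. If $\X$ has no orbifold points, then $L.C\ge\frac{n+1}4(D.C)$.
\end{lemma}

\begin{proof}
Let $C$ come from the plane $P$. The group $\Gamma_P$ acts freely on $\B_P$; let the quotient have genus $g$ and $k$ punctures. By Gauss--Bonnet and \eqref{degree},
\[L.C=\tfrac{n+1}2(2g-2+k).\]
Let $v_j\in P$ be a cusp vector at the $j$th puncture. Its stabilizer in $\Gamma_P$ is infinite cyclic and contains $\langle T_{v_j}\rangle$ with some index $e_j$. Then $q^{e_j}$ is a local coordinate at the puncture, so $D.C=\sum_j1/e_j\le k$. Moreover $\Lambda_{v_j}$ has an element of order $e_j$.

Unless $(g,k)=(0,3)$ we have $2g-2+k\ge k/2$, and both claims follow.

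Let $(g,k)=(0,3)$, and suppose that every $e_j$ is $1$. For suitable $v_j$ we then have a relation $T_{v_1}^{\pm1}T_{v_2}^{\pm1}T_{v_3}^{\pm1}=1$ in $\Gamma$. It holds for the matrices too, since each of them is the identity on $P^\perp\ne0$. So $T_{v_1}^{\pm1}T_{v_2}^{\pm1}$ is unipotent. But its trace differs from $n+1$ by $|\ip{v_1}{v_2}|^2\ne0$.

Hence some $e_j\ge2$. Then $\X$ has orbifold points, $D.C\le\frac52$ and $L.C=\frac{n+1}2$.
\end{proof}

For the examples, let $K$ be any imaginary quadratic field and let $n\ge2$. Let $G$ be the unitary group over $\cO_K$ of the form
\[i(x_0\bar y_n-x_n\bar y_0)+\sqrt\Delta\sum_{0<j<n}x_j\bar y_j.\]
It contains $\SL_2(\Z)$, acting on the plane $P$ of the coordinates $x_0,x_n$. The unipotent elements of this subgroup are vertical translations.

\begin{example}[after \cite{MY}]\label{ex4}
Let $\Gamma$ be the image of the principal congruence subgroup of level $3$ in $G$. It is neat. The modular curve of level $3$ is a four-punctured sphere, and it maps to $X$. Its volume is $4\pi$, and each puncture contributes at least $1$ to the degree of $D$. So $\lambda(X)\le\frac{n+1}4$.
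\end{example}

\begin{example}\label{ex5}
Let $E_{jk}$ denote the matrix units, and let $\Gamma$ be the image of the group
\[G'=\{g\in G:\ g\equiv1+2aE_{0n}+2bE_{n0}\bmod4\text{ for some }a,b\in\Z\}.\]

We check that $\Gamma$ is torsion-free. The scalars in $G$ form a finite group, so an element $g=1+2Y\in G'$ of finite order in $\Gamma$ has finite order as a matrix. Since $g^2\equiv1\bmod4$, Minkowski's lemma gives $g^2=1$, that is, $Y^2=-Y$. Modulo $2$ this reads $ab(E_{00}+E_{nn})\equiv aE_{0n}+bE_{n0}$, so $a$ and $b$ are even. Thus $g\equiv1\bmod4$, and $g=1$.

The matrices $1+2E_{0n}$ and $1+2E_{n0}$ lie in $G'$. The quotient of $\B_P$ by the group they generate is a thrice-punctured sphere, of volume $2\pi$. The monodromy at two of the punctures is a vertical translation, and at the third its square is one. So $D$ has degree at least $\frac52$ on this curve, and $\lambda(X)\le\frac{n+1}5$.
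\end{example}

\begin{proof}[Proof of Theorem \ref{optimal}]
Since $\Delta^{1/10}>\pi$, Theorem \ref{gap} and \eqref{degree} give $L.C\ge\frac{n+1}4(D.C)$ for every irreducible curve $C\not\subset D$ which is not modular. Lemma \ref{modular} covers the modular curves, and \eqref{slope} then gives both ranges. Examples \ref{ex4} and \ref{ex5} show that neither can be enlarged.
\end{proof}

\begin{proof}[Proof of Corollary \ref{five}]
The divisor $K_{\X}$ is ample if and only if $\lambda(X)>1$. For $n\ge5$ this follows from Theorem \ref{general}, since $\frac{7(n+1)}{40}\geq\frac{21}{20}$. For $n=4$, Example \ref{ex5} has $\lambda(X)\le1$.
\end{proof}

\end{document}
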